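# The Nature of Massive Neutrinos and the Minimal Rate of Neutrinoless Double Beta Decay

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known lower bounds on the rate of neutrinoless double beta ($(\beta\beta)_{0\nu}$-) decay are bounds on the effective Majorana mass $|\langle m\rangle|$. They fail for a mass spectrum with normal ordering, where $\langle m\rangle$ can vanish, and for any spectrum if a short-range mechanism interferes destructively. Both gaps are closed by retaining the dependence of the amplitude on the electron energies. In the standard second-order description of the decay, the rate in a given nucleus is shown to vanish only if $\nu_e$ is a superposition of massless and Dirac neutrinos. For three Majorana neutrinos, a lower bound on the rate is derived for all allowed spectra and phases. Its leading nuclear factor is the amplitude of the observed two-neutrino decay. For $^{100}$Mo, with single-state dominance, the longest possible half-life is found to be $(2-5)\times10^{63}$ yr. For inverted ordering, interference with a short-range mechanism cannot raise the half-life above about $3\times10^{37}$ yr. These limits are far beyond experimental reach, and their significance is one of principle.

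## 1 Introduction: Lower Bounds on the Decay Rate (an Overview)

Oscillation experiments have shown that the electron neutrino field is a mixture, $\nu_{eL}=\sum_jU_{ej}\nu_{jL}$, of the fields of at least three neutrinos with different masses $m_j$. They cannot tell whether the $\nu_j$ are Dirac or Majorana particles. That question is addressed by the searches for $(\beta\beta)_{0\nu}$-decay, $(A,Z)\to(A,Z+2)+2e^-$.

For three light Majorana neutrinos the amplitude is usually written as a nuclear matrix element (NME) times

$$
\langle m\rangle=\sum_j t_j\,,\qquad t_j\equiv U_{ej}^2\,m_j\,. \tag{1}
$$

In the standard parametrisation $t_1=c_{12}^2c_{13}^2m_1$, $t_2=s_{12}^2c_{13}^2m_2e^{i\alpha_{21}}$ and $t_3=s_{13}^2m_3e^{i(\alpha_{31}-2\delta)}$. The Majorana phases $\alpha_{21,31}$ are unknown. The spectrum can have normal ordering (NO), $m_1<m_2<m_3$, or inverted ordering (IO), $m_3<m_1<m_2$.

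The predictions for $|\langle m\rangle|$ were reviewed by Petcov [1]. Their central feature is the existence of lower bounds [2], given in [1] as 0.014 eV for the inverted hierarchical spectrum and 0.028 eV for the quasi-degenerate (QD) one. After the first JUNO data one has at $3\sigma$ [3] (see also [4]):

- IO: $|\langle m\rangle|>15.8$ meV;
- NO: $|\langle m\rangle|>1$ meV, provided $m_1<0.2$ meV or $m_1>10.0$ meV.

The NO result rests on the following $3\sigma$ ranges [3], which we also use:

$$
\begin{aligned}
\Delta m^2_{21}&=(7.21-7.78)\times10^{-5}\ {\rm eV^2}, & s_{12}^2&=0.287-0.330,\\
\Delta m^2_{31}&=(2.47-2.60)\times10^{-3}\ {\rm eV^2}, & s_{13}^2&=0.0206-0.0238 .
\end{aligned} \tag{2}
$$

We take $m_{1,2,3}<0.5$ eV, as implied by the KATRIN limit [5].

These results leave the rate without a lower bound in two situations, both noted in [1]. For NO and $m_1$ of a few meV, the three $t_j$ can form a closed triangle, so that $\langle m\rangle=0$ [6]. For any spectrum, the exchange of heavy particles can cancel the light neutrino contribution.

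In both cases the amplitude is treated as a single complex number. It is in fact a function of how the two electrons share the energy, and the rate vanishes only if the whole function does. Starting from this observation we obtain three results.

i) If $\nu_e$ contains massive Majorana neutrinos which do not combine into Dirac ones, the rate is nonzero (Section 2.2). This holds for any number of neutrinos, and also in the presence of short-range mechanisms. Within the standard description of the decay, it is a converse of the Schechter–Valle theorem [7], by which the decay implies a Majorana mass.

ii) For three Majorana neutrinos, the rate has an explicit lower bound covering all allowed masses and phases. The bound is close to the true minimum (Sections 3.1 and 3.2).

iii) For the IO and QD spectra, an explicit lower bound survives destructive interference of any strength with a short-range mechanism (Section 3.3).

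The relation to earlier work is discussed in Section 2.4.

## 2 The Decay Amplitude and the Nature of Massive Neutrinos

### 2.1 The Amplitude beyond the Effective Majorana Mass

We consider a $0^+\to0^+$ transition at second order in the $(V-A)$ interaction. As usual, nuclear recoil is neglected, the electrons are emitted in $s$-waves, and their wave functions are evaluated at the nuclear radius $R$ [8, 9]. We do not use the closure approximation, and we keep the neutrino masses and the electron energies in the denominators.

Let $E_i$, $E_n$ and $E_f$ be the energies of the initial, intermediate and final nuclear levels, and let $Q$ be the kinetic energy release. Define

$$
\varepsilon=\frac{E_{e1}-E_{e2}}2\in\Big[-\frac Q2,\frac Q2\Big],\qquad
\Delta_n=E_n-\frac{E_i+E_f}2,\qquad D_{n\pm}=\Delta_n\pm\varepsilon .
$$

The nuclear structure enters through

$$
F_n(k)=\int\frac{d\Omega_k}{4\pi}\int d^3x\,d^3y\;e^{i\mathbf k\cdot(\mathbf x-\mathbf y)}
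\langle f|J^\mu(\mathbf x)|n\rangle\langle n|J_\mu(\mathbf y)|i\rangle .
$$

Here $J^\mu$ is the hadronic charged current, including its couplings $g_V$ and $g_A$, and a sum over the states of level $n$ is understood. The amplitude is

$$
\mathcal A(\varepsilon)=\sum_jt_j\,M(m_j,\varepsilon),\qquad
M(m,\varepsilon)=\frac R\pi\sum_n\sum_\pm\int_0^\infty\frac{k^2F_n(k)\,dk}{\omega\,(\omega+D_{n\pm})}, \tag{3}
$$

with $\omega=(k^2+m^2)^{1/2}$ (cf. eqs. (20)–(23) of [9]). We write $M_0(\varepsilon)\equiv M(0,\varepsilon)$. The conventional NME, multiplied by $g_A^2$, is $M_0(0)$.

The half-life is given by

$$
\frac1{T^{0\nu}_{1/2}}=G^{0\nu}\,\frac{\|\mathcal A\|^2}{m_e^2},\qquad
\|f\|^2\equiv\int_{-Q/2}^{Q/2}w(\varepsilon)\,|f(\varepsilon)|^2\,d\varepsilon , \tag{4}
$$

where $G^{0\nu}$ is the phase-space factor and $w>0$ is the phase-space density, normalised to unity. We denote the average with weight $w$ by $\overline f$, and set $\sigma(f)=\|f-\overline f\,\|$.

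The following properties of the nucleus are assumed.

a) Single $\beta$-decay is energetically forbidden, so that $d_n\equiv\Delta_n-Q/2>0$. This is the case for $^{76}$Ge, $^{100}$Mo, $^{130}$Te and $^{136}$Xe. Levels with $F_n\equiv0$ are omitted, and the lowest remaining level, $n=1$, is isolated.

b) The $F_n(k)$ are real, by time reversal invariance. They are even analytic functions of real $k$, because the transition densities fall off exponentially.

c) The sums $\sum_n|F_n(0)|$ and $\sum_n\int dk\,k|F_n(k)|/(k+\Delta_n)$ converge, and so does

$$
B\equiv\sum_n\frac{\beta_n}{d_n},\qquad \beta_n\equiv\sup_{k>0}\frac{|F_n(k)-F_n(0)|}{k^2}. \tag{5}
$$

Condition c) holds in any finite model space with the usual nucleon form factors.

The contact term due to hard neutrinos [10] adds to $M(m,\varepsilon)$ an $\varepsilon$-independent piece of the form ${\rm const}+O(m^2)$. Including it changes none of the arguments below.

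### 2.2 Majorana versus Dirac Neutrinos: When Does the Rate Vanish?

Let the number of Majorana neutrinos be finite but otherwise arbitrary. For each distinct nonzero mass $m$ define

$$
\tau(m)=m\sum_{j:\;m_j=m}U_{ej}^2 .
$$

We also allow short-range mechanisms with the same electron current, which are the ones that can interfere fully with (3). They add to $\mathcal A$ a polynomial $C(\varepsilon)$, which at leading order is a constant. We will prove that

$$
\|\mathcal A+C\|=0\quad\Longleftrightarrow\quad \tau(m)=0\ \text{ for all } m,\ \text{ and }\ C\equiv0 . \tag{6}
$$

The implication from right to left follows directly from (3). For the converse it is enough to show that all $\tau(m)$ vanish, since then $\mathcal A\equiv0$. Suppose they do not, and let $m_*$ be the smallest mass with $\tau(m_*)\ne0$.

In each term of (3), change the integration variable to $W=\omega+\Delta_n$. Since $k^2dk/\omega=k\,dW$, we obtain

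$$
\mathcal A(\varepsilon)=\frac R\pi\int_{W_*}^\infty dW\,\rho(W)\Big[\frac1{W-\varepsilon}+\frac1{W+\varepsilon}\Big],
\qquad W_*=\Delta_1+m_*>\frac Q2, \tag{7}
$$

$$
\rho(W)=\sum_{n,m}\tau(m)\,\theta(W-\Delta_n-m)\;kF_n(k)\Big|_{k=\sqrt{(W-\Delta_n)^2-m^2}}\;.
$$

By c), the integral $\int dW|\rho|/W$ converges. Hence $\mathcal A$ is holomorphic in the complex $\varepsilon$ plane cut along the real half-lines $|\varepsilon|\ge W_*$.

If $\|\mathcal A+C\|=0$, then $\mathcal A=-C$ on the physical interval, and therefore in the whole cut plane. A polynomial has no discontinuity across the cut.

On the other hand, the level $n=1$ is isolated and there are finitely many masses. In some interval just above $W_*$, only the term with $n=1$ and $m=m_*$ contributes to $\rho$. In that interval

$$
\mathcal A(W+i0)-\mathcal A(W-i0)=2iR\,\tau(m_*)\,kF_1(k). \tag{8}
$$

The function $F_1$ is analytic and not identically zero, so (8) vanishes at isolated points only. This contradiction proves (6).

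The condition $\tau(m)=0$ has a simple meaning. It says that, among the states of mass $m$, the real and imaginary parts of the vector $(U_{ej})$ are orthogonal and of equal length. After a real rotation, these states enter $\nu_{eL}$ only through a combination $\chi_1+i\chi_2$ of two degenerate Majorana fields, which is a Dirac field.

Thus *the decay of a given nucleus can be absent only if $\nu_e$ is a superposition of massless and Dirac neutrinos*. For three Majorana neutrinos the masses are distinct and $U_{e2}^2m_2\neq0$, so the rate is positive for all values of the phases.

### 2.3 The Terms Cubic in the Neutrino Masses

To make this result quantitative we need the mass dependence of (3) for $m\ll d_1$. Set

$$
K(k,m,D)\equiv\frac k{k+D}-\frac{k^2}{\omega(\omega+D)}
=\int_0^{m^2}du\,\frac{k^2}{2\omega_u^3}\Big[\frac1{\omega_u+D}+\frac{\omega_u}{(\omega_u+D)^2}\Big],
$$

where $\omega_u=(k^2+u)^{1/2}\ge k$. The bracket is at most $2/(\omega_u+D)$, and its second derivative in $D$ is at most $8/(\omega_u+D)^3$. Consequently

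$$
0\le K\le\frac{m^2}{k(k+D)},\qquad 0\le\frac{\partial^2K}{\partial D^2}\le\frac{4m^2}{k(k+D)^3}. \tag{9}
$$

We split $F_n(k)$ into $F_n(0)$ and $F_n(k)-F_n(0)$.

**The part with $F_n(0)$.** Integrate the two terms of $K$ up to a large momentum $\Lambda$. The first gives $\Lambda-D\ln(\Lambda/D)$. With $\omega=m\cosh\phi$, the second gives $\Lambda-D\ln(2\Lambda/m)+\sqrt{D^2-m^2}\,{\rm arcosh}(D/m)$. Therefore

$$
\int_0^\infty K\,dk=D\ln\frac{2D}m-\sqrt{D^2-m^2}\;{\rm arcosh}\frac Dm
=\frac{m^2}{2D}\Big(\ln\frac{2D}m+\frac12\Big)\Big[1+O\Big(\frac{m^2}{D^2}\Big)\Big]. \tag{10}
$$

In our application $m^2/D^2<10^{-11}$, and we drop this correction. With the reference mass $\mu\equiv0.05$ eV we then have

$$
M(m,\varepsilon)=M_0(\varepsilon)-m^2\Big[g(\varepsilon)+b(\varepsilon)\ln\frac\mu m\Big]-r(m,\varepsilon), \tag{11}
$$

$$
g(\varepsilon)=\frac R\pi\sum_nF_n(0)\sum_\pm\frac{\ln(2D_{n\pm}/\mu)+\frac12}{2D_{n\pm}}, \tag{12}
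$$

$$
b(\varepsilon)=\frac{R}{\pi m_e}\,M^{2\nu}(\varepsilon),\qquad
M^{2\nu}(\varepsilon)\equiv m_e\sum_n\frac{F_n(0)\,\Delta_n}{\Delta_n^2-\varepsilon^2}. \tag{13}
$$

Up to a sign and the isospin-suppressed Fermi term, $M^{2\nu}(\varepsilon)$ is the amplitude of the two-neutrino decay. In the notation of eq. (6) of [9], it is $g_A^2M^K_{GT}$ at $\varepsilon_K=\varepsilon$. The logarithms in (12) are large, about 18, and vary slowly, so $g$ too is proportional to $M^{2\nu}$ at leading logarithmic order.

**The remainder.** The other part is

$$
r(m,\varepsilon)=\frac R\pi\sum_n\sum_\pm\int_0^\infty dk\,[F_n(k)-F_n(0)]\,K(k,m,D_{n\pm}).
$$

For any function $h$ one has $|h(\Delta+\varepsilon)+h(\Delta-\varepsilon)-2h(\Delta)|\le\varepsilon^2\sup|h''|$, with the supremum taken between $\Delta-|\varepsilon|$ and $\Delta+|\varepsilon|$. Using this with (5), (9) and $\int_0^\infty k\,dk/(k+d)^3=1/(2d)$, we find the first of the two bounds

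$$
|r(m,\varepsilon)-r(m,0)|\le\frac{2R}\pi\,B\,m^2\varepsilon^2,\qquad |r(m,0)|\le r_0\,m^2 . \tag{14}
$$

The second defines $r_0$. It is finite by the first inequality in (9) and condition c): one uses (5) at small $k$, and the other two sums at large $k$.

### 2.4 A Short Account of Earlier Work

The cancellation between the two Majorana components of a Dirac neutrino, which is the easy direction of (6), has long been known [11]. It is also known that a cancellation between light and heavy neutrinos in one nucleus need not occur in another [12]. Equation (6) requires no second nucleus.

Pascoli and Petcov [13] pointed out that $\langle m\rangle=0$ does not forbid the decay in the absence of a symmetry, and estimated the residual effective mass. Such an estimate is not a lower bound. A small correction independent of $\varepsilon$ only moves the zero of the amplitude to slightly different masses and phases.

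The contribution of low-momentum ("ultrasoft") neutrinos was isolated in [14], where it was noted that it involves the same transition matrix elements as the two-neutrino decay. Its mass dependence, including the function (10), was obtained by Dekens et al. [15]. They applied it to sterile neutrinos, at equal electron energies. The small $\varepsilon^2$ correction to $M_0$ was computed in [9].

The step taken here is to use the *different* energy dependence of the terms in (11) to exclude their cancellation. To our knowledge, neither (6) nor the bounds that follow have been given before.

## 3 Determining the Minimal Decay Rate

### 3.1 Three Majorana Neutrinos

Let the decay be due to three light Majorana neutrinos alone. By (11),

$$
\mathcal A=\langle m\rangle M_0+\mathcal A_3,\qquad
\mathcal A_3=-S\,g-S'\,b-\sum_jt_j\,r(m_j,\varepsilon), \tag{15}
$$

where

$$
S=\sum_jt_jm_j^2,\qquad S'=\sum_jt_jm_j^2\ln\frac\mu{m_j}.
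$$

With $S_+=\sum_j|t_j|m_j^2$, eq. (14) gives

$$
\|\mathcal A_3\|\le S_+\Big(\|g\|+r_0+\frac{2R}\pi B\,\|\varepsilon^2\|\Big)+|S'|\,\|b\| . \tag{16}
$$

In the scalar product defined by (4), let $P$ project onto the functions orthogonal to $M_0$, and let $P'$ project onto those orthogonal to the constants. Then $\|P'f\|=\sigma(f)$. The norm of $P-P'$ is the sine of the angle between $M_0$ and a constant function,

$$
\eta=\sigma(M_0)/\|M_0\| .
$$

Since $P$ removes the term with $\langle m\rangle$, we have $\|\mathcal A\|\ge\|P\mathcal A_3\|$. Moreover, $\|P\mathcal A_3\|$ differs from $\sigma(\mathcal A_3)$ by at most $\eta\|\mathcal A_3\|$. The constants $r(m_j,0)$ do not contribute to $\sigma(\mathcal A_3)$. The triangle inequality and (14) therefore yield

$$
\|\mathcal A\|\ge\|P\mathcal A_3\|,\qquad \Big|\,\|P\mathcal A_3\|-|S|\,\sigma(g)\Big|\le\mathcal E, \tag{17}
$$

$$
\mathcal E\equiv|S'|\,\sigma(b)+\frac{2R}\pi B\,S_+\|\varepsilon^2\|+\eta\,\|\mathcal A_3\| . \tag{18}
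$$

The first relation in (17) is an equality when $\mathcal A$ is orthogonal to $M_0$.

It remains to show that $\langle m\rangle$ and $S$ cannot both be small. Suppose $|\langle m\rangle|<0.1$ meV. The spectrum must then have NO, and

$$
|\langle m\rangle|\ge|U_{e1}|^2m_1-|U_{e2}|^2m_2-|U_{e3}|^2m_3 .
$$

The right-hand side increases with $m_1$, because its derivative is at least $|U_{e1}|^2-|U_{e2}|^2-|U_{e3}|^2>0$. At $m_1=8$ meV it exceeds 0.16 meV throughout the ranges (2). Hence $m_1<8$ meV, which implies $m_2<11.91$ meV and $m_3<51.62$ meV.

We now use the identity

$$
S=\langle m\rangle\,m_1^2+t_2\,\Delta m_{21}^2+t_3\,\Delta m_{31}^2 . \tag{19}
$$

In units of $10^{-6}\ {\rm eV}^3$, the moduli of the first two terms are below 0.007 and 0.300. The modulus of the third is at least $s_{13}^2(\Delta m_{31}^2)^{3/2}$, which exceeds 2.528.

The sums $S'$ and $S_+$ are bounded term by term, using the fact that $m^3\ln(\mu/m)$ increases for $m<35$ meV. For all phases with $|\langle m\rangle|<0.1$ meV we find

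$$
|S|>2.22\times10^{-6}\,{\rm eV}^3,\qquad |S'|<1.55\times10^{-6}\,{\rm eV}^3,\qquad S_+<4.2\times10^{-6}\,{\rm eV}^3 . \tag{20}
$$

In the region where the conventional bound is lost, eqs. (4) and (17) thus give

$$
\frac1{T^{0\nu}_{1/2}}\ \ge\ \frac{G^{0\nu}}{m_e^2}\,\big[\,|S|\,\sigma(g)-\mathcal E\,\big]^2 , \tag{21}
$$

whenever the bracket is positive, with $S$, $S'$ and $S_+$ bounded by (20). The poorly known NME $M_0$ enters only through $\eta$, in the correction $\mathcal E$.

### 3.2 The Case of $^{100}$Mo

The energy dependence is particularly strong for $^{100}$Mo, because the intermediate nucleus $^{100}$Tc has a low-lying $1^+$ ground state. We use $Q=3.034$ MeV, $d_1=0.172$ MeV, $\Delta\equiv\Delta_1=1.689$ MeV, $R=5.57$ fm and $G^{0\nu}=1.59\times10^{-14}\ {\rm yr}^{-1}$ [16]. The numerical evaluation requires three further inputs.

**i) Single-state dominance (SSD)** [17]. In sums weighted by $F_n(0)$ we keep only $n=1$. The measured two-neutrino half-life, $(7.07\pm0.11)\times10^{18}$ yr [18], then fixes $|M^{2\nu}(0)|=0.185$ [16, 19]. This value includes any quenching of $g_A$. Choosing the overall sign, we have

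$$
F_1(0)=0.611,\qquad b_0\equiv b(0)=3.25\times10^{-3}\ {\rm MeV}^{-2}.
$$

The hypothesis can be tested on the property that matters here. The $\varepsilon^2$ term of $M^{2\nu}(\varepsilon)/M^{2\nu}(0)$ is conventionally written $\xi_{31}(\varepsilon/2m_e)^2$. SSD gives $\xi_{31}=0.37$, while the measured value is $0.45\pm0.03\pm0.05$ [18]. The data are compatible with SSD, and prefer a slightly stronger energy dependence.

**ii) The phase-space density.** We use the Primakoff–Rosen form [20], $w\propto[(Q/2+m_e)^2-\varepsilon^2]^2$, for the shape of $w$ only. Its moments are

$$
\overline{\varepsilon^{2p}}=\Big(\frac Q2\Big)^{2p}\frac{I_p}{I_0},\qquad
I_p=\frac1{2p+1}-\frac{2\lambda}{2p+3}+\frac{\lambda^2}{2p+5}, \tag{22}
$$

with $\lambda=Q^2/(Q+2m_e)^2=0.5595$. For $p=1,\dots,4$ one finds $I_p/I_0=0.22367$, $0.10864$, $0.06812$ and $0.04852$. In particular $\|\varepsilon^2\|=0.76\ {\rm MeV}^2$. The value $\overline{\varepsilon^2}=0.515\ {\rm MeV}^2$ agrees with the $0.52\ {\rm MeV}^2$ that follows from the exact phase-space factors of [9, 16].

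**iii) The quantities controlling the corrections.** We assume the upper limits in Table 1. Each is about ten or more times the corresponding estimate.

| Quantity | Basis of the estimate | Estimate | Assumed limit |
|---|---|---|---|
| $\eta$ | $M_0\propto1+9\times10^{-4}(\varepsilon/2m_e)^2$ [9] | $5\times10^{-4}$ | $5\times10^{-3}$ |
| $B$ [MeV$^{-3}$] | lowest level, $F_1(0)R^2/(3d_1)$ | $10^{-3}$ | $10^{-2}$ |
| $r_0$ [MeV$^{-2}$] | $M_0/(170\ {\rm MeV})^2$, cf. [15] | $3\times10^{-4}$ | $10^{-2}$ |

*Table 1: Inputs for the correction $\mathcal E$ in $^{100}$Mo.*

Put $x=\varepsilon/\Delta$, so that $|x|\le0.898$, and $y=1/(1-x^2)$. Equations (12) and (13) become

$$
b=b_0\,y,\qquad g=b_0\,(Ly+z),\qquad L=\ln\frac{2\Delta}\mu+\frac12=18.53,
$$

$$
z=\frac12\sum_\pm\frac{\ln(1\pm x)}{1\pm x}=-\sum_{p\ge1}H_{2p}\,x^{2p},
$$

where $H_n$ are the harmonic numbers. Elementary integration gives $\overline y=1.348$ and $\overline{y^2}=2.164$, so $\sigma(y)=0.589$.

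The derivative $-dz/dy$ is the mean of the increasing numbers $H_{2p}$ with weights $p\,x^{2p}$. It therefore increases with $|x|$, from $3/2$ at $x=0$ to 3.29 at the end point. Hence $15.2\,b_0<dg/dy<17.1\,b_0$. The representation

$$
\sigma^2(f)=\frac12\iint w(\varepsilon)\,w(\varepsilon')\,|f(\varepsilon)-f(\varepsilon')|^2\,d\varepsilon\,d\varepsilon'
$$

shows that $\sigma(g)/\sigma(y)$ lies between the same limits. Since also $0<g\le Lb$, we obtain, in ${\rm MeV}^{-2}$,

$$
0.0291<\sigma(g)<0.0328,\qquad \|g\|<0.089,\qquad \sigma(b)=1.92\times10^{-3},\qquad \|b\|=4.8\times10^{-3}. \tag{23}
$$

**The lower bound on the rate.** If $|\langle m\rangle|<0.1$ meV, eqs. (16), (20) and (23) give $\|\mathcal A_3\|<4.3\times10^{-19}$ eV and

$$
|S|\,\sigma(g)>6.46\times10^{-20}\ {\rm eV},\qquad \mathcal E<(0.30+0.06+0.22)\times10^{-20}\ {\rm eV}.
$$

If $|\langle m\rangle|\ge0.1$ meV, eq. (16) with $m_j<0.5$ eV gives $\|\mathcal A_3\|<2\times10^{-14}$ eV. The conventional term then dominates, and the amplitude is larger by many orders of magnitude. For *all* allowed spectra and phases, therefore,

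$$
\|\mathcal A\|>5.8\times10^{-20}\ {\rm eV},\qquad T_{1/2}^{0\nu}(^{100}{\rm Mo})<4.9\times10^{63}\ {\rm yr}. \tag{24}
$$

**How close the bound is to the minimum.** Take the central values $\Delta m^2_{21}=7.48\times10^{-5}\ {\rm eV}^2$, $\Delta m^2_{31}=2.53\times10^{-3}\ {\rm eV}^2$, $s_{12}^2=0.3085$ and $s_{13}^2=0.0222$, with $\alpha_{21}=\pi$ and $\alpha_{31}=2\delta$. Then $\mathcal A$ is real, and $\langle m\rangle$ changes sign at $m_1\cong2.34$ meV.

The scalar product of $\mathcal A$ with $M_0$ is continuous in $m_1$, so it vanishes very near this point. There $\|\mathcal A\|=\|P\mathcal A_3\|$, and (19) gives $S=2.63\times10^{-6}\ {\rm eV}^3$. By (17), $\|\mathcal A\|$ is at most $9.2\times10^{-20}$ eV. The longest possible half-life thus satisfies

$$
1.9\times10^{63}\ {\rm yr}\ <\ \max T_{1/2}^{0\nu}(^{100}{\rm Mo})\ <\ 4.9\times10^{63}\ {\rm yr}. \tag{25}
$$

In the conventional formula this rate would correspond to $|\langle m\rangle|\sim10^{-20}$ eV.

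### 3.3 Interference with a Short-Range Mechanism

We now add to the amplitude a term $C=c_0+c_2\varepsilon^2$, with arbitrary complex coefficients. The constant $c_0$ is the usual heavy-particle amplitude. The coefficient $c_2$ allows for its leading energy dependence. Further terms, of relative order $(\varepsilon R)^4$, are neglected.

Let $s=\varepsilon^2$, and let ${\rm dist}(f)$ be the distance of $f$ from the span of $1$ and $s$ in the norm (4). By (15),

$$
\|\mathcal A+C\|\ge|\langle m\rangle|\;{\rm dist}(M_0)-\|\mathcal A_3\| . \tag{26}
$$

To bound ${\rm dist}(M_0)$, write (3) as

$$
M_0=\frac{2R}\pi\sum_n\int_0^\infty dk\,\frac{kF_n(k)\,W_n}{W_n^2-s},\qquad W_n=k+\Delta_n .
$$

The second divided difference of $W_n/(W_n^2-s)$ at three physical points $s_1,s_2,s_3$ equals $W_n/\prod_a(W_n^2-s_a)$. It lies between $(k+\Delta_n)^{-5}$ and $(k+d_n)^{-5}$.

We split $F_n(k)$ as in Section 2.3, apply SSD to the part with $F_n(0)$, and use

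$$
\int_0^\infty\frac{k\,dk}{(k+\Delta)^5}=\frac1{12\Delta^3},\qquad \int_0^\infty\frac{k^3\,dk}{(k+d)^5}=\frac1{4d}.
$$

The second divided difference of $M_0$ then obeys

$$
M_0[s_1,s_2,s_3]\ \ge\ \kappa\equiv\frac R\pi\Big[\frac{F_1(0)}{6\Delta^3}-\frac B2\Big]\ >\ 1.44\times10^{-4}\ {\rm MeV}^{-4}. \tag{27}
$$

For real $f$, the quantity ${\rm dist}^2(f)$ is the Gram determinant of $(1,s,f)$ divided by that of $(1,s)$. By Andréief's identity [21], the former equals

$$
\frac1{3!}\int\prod_{a=1}^3w(\varepsilon_a)\,d\varepsilon_a\;\prod_{a<a'}(s_a-s_{a'})^2\;f[s_1,s_2,s_3]^2 .
$$

The second divided difference of $f=s^2$ is 1. Comparing the two cases gives ${\rm dist}(M_0)\ge\kappa\;{\rm dist}(s^2)$. From the moments (22),

$$
{\rm dist}^2(s^2)=\sigma^2(s^2)-\frac{\big(\overline{s^3}-\overline s\;\overline{s^2}\big)^2}{\sigma^2(s)}=(0.333\ {\rm MeV}^4)^2 .
$$

It follows that, whatever the strength and phase of the short-range mechanism,

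$$
\|\mathcal A+C\|>4.7\times10^{-5}\,|\langle m\rangle|-2\times10^{-14}\ {\rm eV}. \tag{28}
$$

For the IO and QD spectra $|\langle m\rangle|>15.8$ meV, and therefore

$$
T_{1/2}^{0\nu}(^{100}{\rm Mo})\lesssim3\times10^{37}\ {\rm yr},\qquad {\rm IO,\ QD}. \tag{29}
$$

A positive minimum exists also for NO, when the phases and $C$ are tuned simultaneously. Indeed, ${\rm dist}(\mathcal A)$ is continuous on the compact set of allowed masses, angles and phases, and by (6) it never vanishes. We have not evaluated this minimum.

## 4 Outlook

The lower bounds on $|\langle m\rangle|$ guarantee $(\beta\beta)_{0\nu}$-decay only for some neutrino mass spectra, and only if no other mechanism interferes. We have shown that a nonzero rate survives the removal of both restrictions. For three Majorana neutrinos alone, the smallest possible rate is fixed mainly by measured quantities: $\theta_{13}$, $\Delta m_{31}^2$ and the two-neutrino decay amplitude.

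Equations (6), (17) and (21) follow from the amplitude (3) and conditions a)–c). The numbers in (24), (25) and (29) depend in addition on the inputs of Section 3.2, in particular on SSD and on the limits assumed in Table 1. The half-lives are too long to affect the interpretation of present or planned searches.

Three questions remain open.

- **Other isotopes.** Evaluating (21) for $^{76}$Ge, $^{130}$Te and $^{136}$Xe requires the strengths $F_n(0)$ of their low-lying levels. The shapes of the two-neutrino spectra constrain these.
- **Corrections to the amplitude.** We have not bounded the radiative corrections or the effects of the variation of the electron wave functions over the nucleus. Since the lepton flavours are conserved for massless neutrinos, any correction linear in the neutrino mass matrix is proportional to $\langle m\rangle$. We therefore expect them to change (24) only moderately.
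- **Light sterile neutrinos.** In their presence (6) still holds, but no uniform bound exists, because the Dirac limit can be approached continuously. A quantitative bound would have to involve the distance from that limit.
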